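# Quantum fluctuations: Transient enhancement and eventual suppression of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time squeezed state dynamics of the kicked harmonic oscillator is determined, on average over the whole phase plane. For almost every kick period, every kick strength $K$ and every $\hbar>0$, we prove that the Lyapunov exponent after $n$ kicks decays as $n^{-2/3}$ and has an Airy limit distribution, whereas the classical exponent stays positive. Enhancement of chaos is thus a transient, and no threshold in $K$ separates it from suppression. The mean energy is not localized but grows as $0.73\,(K^2n)^{2/3}$, independently of $\hbar$.

---

A Lyapunov exponent measures how fast neighboring trajectories separate, and it has no immediate counterpart in the linear Schrödinger equation. The squeezed state, or semiquantal, approach [1,2] restores the notion of a trajectory. It makes the quantum action stationary within the family of Gaussian wave packets. This gives a Hamiltonian system for the centroid and the fluctuations of the packet, and one may ask whether that system is more or less chaotic than the classical one.

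The answers so far rest on numerical work and heuristic estimates. Suppression was found for kicked spins and rotators [1], and chaos induced by fluctuations for a double well [2]. Hu, Li, Liu and Zhou [3] observed both effects in the kicked harmonic oscillator (KHO), with enhancement below a kick strength $K_c$ and suppression above it. They also connected the suppression with dynamical localization. In a longer paper [4] they noted that locating $K_c$ calls for an average over phase space. Since the whole plane was numerically out of reach, they used a disk of radius $\pi$. For irrational frequency ratios they reported localization or roughly linear diffusion, depending on the parity of the kick. Other studies have concerned the breakdown of the Gaussian approximation [5,6]. We know of no derivation of the long-time laws of this dynamics.

In this letter we carry out the average over the whole plane exactly. We prove that enhancement occurs at every $K$ when $\hbar$ is small, and that it always gives way to suppression. We then obtain the law of energy diffusion, including its coefficient, and the limit distribution of the Lyapunov exponent. The latter is of the Mittag-Leffler type known for one-dimensional intermittent maps [7].

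With the oscillator frequency set to one, the KHO is

$$
\hat H=\frac{\hat p^2+\hat q^2}{2}-K\sin\hat q\sum_n\delta(t-nT),\qquad K>0. \tag{1}
$$

A squeezed state is labeled by $x=(q,p,G,\Pi)$. Its centroid is $(q,p)$ and its covariance matrix is

$$
\Sigma=\begin{pmatrix}a&b\\ b&c\end{pmatrix}
=\hbar\begin{pmatrix}G&2G\Pi\\ 2G\Pi&\frac1{4G}+4G\Pi^2\end{pmatrix},
\qquad ac-b^2=\frac{\hbar^2}{4}. \tag{2}
$$

We call $L=\sqrt{a+c}\ge\sqrt\hbar$ the length of the packet. The energy is $E=(q^2+p^2+L^2)/2$. According to the equations of Ref. [3], a kick produces the jumps

$$
p\to p+Ke^{-a/2}\cos q,\qquad \Pi\to\Pi-\frac\kappa2,\qquad \kappa=Ke^{-a/2}\sin q. \tag{3}
$$

Between kicks, the centroid and the ellipse $\Sigma$ rotate through the angle $T$. If $x_n$ is the state just before kick $n$, then in particular

$$
G_{n+1}=G_n\left[\cos T+(2\Pi_n-\kappa_n)\sin T\right]^2+\frac{\sin^2T}{4G_n}. \tag{4}
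$$

The tangent matrix $M_n=\partial x_n/\partial x_0$ has determinant one. We put $\lambda_n=n^{-1}\ln\|M_n\|$, and write $\lambda_n^{cl}$ for the same quantity in the classical two-dimensional map.

As in Ref. [3], the packet starts as a coherent state, $(G_0,\Pi_0)=(1/2,0)$. Its centroid is uniformly distributed in a disk of radius $R$ about the origin. The average over the plane, $\langle\cdots\rangle$, is the limit $R\to\infty$ of the disk average at fixed $n$.

We use two nonresonance conditions.

**(A)** For each $d$ there are $\delta,\mu>0$ such that $|f(e^{iT})|\ge\delta h^{-\mu}$ for every nonzero integer polynomial $f$ of degree at most $d$ with coefficients bounded by $h$ in modulus.

**(B)** $m^2|\sin mT|\to\infty$ as the integer $m\to\infty$.

Both hold for almost every $T$ by the Borel–Cantelli lemma, since in one period the sets $|f(e^{iT})|<\epsilon$ and $|\sin mT|<\epsilon$ have measures $O(\epsilon^{1/d})$ and $O(\epsilon)$. The value used in Ref. [3] is $T=2$. It satisfies (A) by Mahler's transcendence measure for exponentials of nonzero algebraic numbers [8]. It satisfies (B) if the irrationality exponent of $\pi$ is below 3. A recent preprint [9] gives the value 2 for that exponent, and nothing else here depends on it.

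A rough argument suggests what to expect. A long packet feels a kick only when it lies within an angle $1/L$ of the momentum axis, and its length then changes by an amount of order one. Thus $L^2\sim n/L$, or $L\sim n^{1/3}$. The length performs a random walk, which returns about $n^{1/3}$ times to small values. If trajectories separate mainly during these returns, then $\lambda_n\sim n^{-2/3}$.

We now give the proofs, assuming (A) throughout. Constants $C$ may depend on $K,\hbar,T$ and on fixed auxiliary parameters.

The starting point is that the random phase approximation [10] is exact for our average. Let $\chi_k=q_0\cos kT+p_0\sin kT$ be the unkicked coordinate. By induction, $\Sigma_k$, $M_k$ and the deviation of the centroid from its unkicked orbit are smooth periodic functions of $\chi_0,\dots,\chi_{k-1}$. A mode $\exp(i\sum m_k\chi_k)$ is a plane wave in $(q_0,p_0)$, with wave number $\nu=|\sum m_ke^{ikT}|$. By (A), $\nu\neq0$ unless all $m_k$ vanish. Weyl's criterion therefore makes $\chi_0,\dots,\chi_{n-1}$ independent and uniform modulo $2\pi$ as $R\to\infty$.

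Since $q_k-\chi_k$ depends only on earlier phases, *the $q_k$ are also independent and uniform modulo $2\pi$.* This holds for any fixed $\Sigma_0$. Hence $\Sigma_k$ is a Markov chain. It preserves the area $dG\,d\Pi$, because the free motion and each kick do. We write $\mathbb E_k$ for the average over $q_k$ with the earlier phases fixed.

The energy requires one more estimate. With $F_k=Ke^{-a_k/2}\cos q_k$,

$$
E_{k+1}-E_k=p_kF_k-\kappa_kb_k+\tfrac12F_k^2+\tfrac12\kappa_k^2a_k .
$$

The only nonperiodic term is $F_k$ times the unkicked momentum, which is linear in $(q_0,p_0)$. The disk average of such a linear function times a plane wave is $O(|J_2(R\nu)|/\nu)=O(R^{-1/2}\nu^{-3/2})$. The function $F_k$ has zero mean, and its Fourier coefficients decrease faster than any power. By (A), this term is $O(R^{-1/2})$. Consequently

$$
\langle E_n-E_0\rangle=\frac{K^2}{4}\sum_{k<n}\left\langle e^{-a_k}+a_ke^{-a_k}\right\rangle, \tag{5}
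$$

where the part containing $a_ke^{-a_k}$ equals $\langle L_n^2-L_0^2\rangle/2$. At $\hbar=0$ one recovers the quasilinear value $K^2n/4$ estimated in Ref. [4].

Let us first establish the enhancement.

**(I)** *For every $K>0$, $\langle\lambda_n^{cl}\rangle$ tends to a limit $\lambda_{cl}>0$, and*

$$
\liminf_{n\to\infty}\ \lim_{\hbar\to0}\ \langle\lambda_n\rangle\ \ge\ 3\lambda_{cl}. \tag{6}
$$

The classical tangent matrix is a product of independent factors, each a shear by $-K\sin q_k$ followed by the rotation. These factors generate $SL(2,\mathbb R)$, and so do their transposes. By Furstenberg's theorem [11], such a product has a positive exponent $\lambda_{cl}$, which is also the growth rate of each fixed vector. Applied to the transposes, it gives $\langle\ln r_n\rangle/n\to\lambda_{cl}$, where $r_n=|\partial q_n/\partial(q_0,p_0)|$.

At fixed $n$, $M_n$ is continuous in $\hbar$ uniformly in the phases, so we may set $\hbar=0$. The matrix $\Sigma/\hbar$ is then transported by the classical tangent map, and $G_n=r_n^2/2$. Differentiate Eq. (4) along the unit vector in the $(q_0,p_0)$ plane for which $\delta q_n=r_n$. The result $\delta G_{n+1}$ is a trigonometric polynomial in $q_n$, with highest harmonic

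$$
K^2\sin^2T\left(G_nr_n\sin2q_n-\tfrac12\,\delta G_n\cos2q_n\right).
$$

By Jensen's formula, the mean logarithm of its modulus is at least the logarithm of the modulus of the coefficient of $e^{2iq_n}$. Thus

$$
\mathbb E_n\ln\|M_{n+1}\|\ge\ln\left(\tfrac14K^2r_n^3\sin^2T\right),
$$

which proves (I).

If $\hbar$ is kept fixed, the comparison is reversed.

**(II)** *For every $K>0$ and $\hbar>0$, $\langle\lambda_n\rangle\to0$ as $n\to\infty$.*

Define the inclination $\phi$ of the packet, modulo $\pi$, by

$$
\zeta\equiv c-a+2ib=\sqrt{L^4-\hbar^2}\,e^{2i\phi}.
$$

Then $a=L^2\sin^2\phi+O(L^{-2})$, and the free motion adds $T$ to $\phi$. A kick sends $(a,b,c)$ to $(a,\ b-\kappa a,\ c-2\kappa b+\kappa^2a)$. With primes denoting derivatives in $\kappa$, Eq. (2) gives $L'=-b/L$ and

$$
L'^2=a-\frac{a^2+\hbar^2/4}{L^2},\qquad
L''=\frac{a^2+\hbar^2/4}{L^3},\qquad
\phi'=\frac{aL^2-\hbar^2/2}{L^4-\hbar^2}. \tag{7}
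$$

Put $w_k=e^{-a_k/4}$. It follows that

$$
|L_{k+1}-L_k|\le Cw_k,\qquad |\phi_{k+1}-\phi_k-T|\le Cw_k/L_k^2, \tag{8}
$$

the second bound for large $L_k$. Since $\mathbb E_k\kappa_k=0$ and $\mathbb E_k\kappa_k^2=K^2e^{-a_k}/2$, Taylor's formula gives, for each fixed $s$,

$$
\mathbb E_k\left(L_{k+1}^s-L_k^s\right)=\frac{K^2}{4}L_k^{s-2}\left[s(s-1)a_ke^{-a_k}+O(w_k/L_k)\right]. \tag{9}
$$

Equation (7) also shows that the drift $\beta(\Sigma_k)=\mathbb E_k(L_{k+1}-L_k)$ is continuous, strictly positive, and $O(L_k^{-3})$.

Let $B_\ell$ be the compact set $L\le\ell$, and let $V_n$ count the times $k<n$ with $\Sigma_k\in B_\ell$. We have $\langle L_n^2\rangle\le L_0^2+K^2n$ and $\langle L_n\rangle\ge\langle V_n\rangle\min_{B_\ell}\beta$. Therefore, uniformly for $\Sigma_0\in B_\ell$,

$$
\langle V_n\rangle\le C_\ell\sqrt n. \tag{10}
$$

To bound $M_n$, we use the familiar representation of a Gaussian width by linear oscillator variables [12]. Choose $y,\eta\in\mathbb R^2$ with $|y|^2=a$, $y\cdot\eta=b$ and $|\eta|^2=c$. Initially we take $y=(\sqrt a,0)$ and $\eta=(b,\hbar/2)/\sqrt a$. The dynamics is then that of a three-dimensional oscillator with position $(q,y)$, momentum $(p,\eta)$ and kick potential $-Ke^{-|y|^2/2}\sin q$.

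A kick acts on its tangent vectors by $(u,v)\to(u,v+H_ku)$, where $-H_k$ is the Hessian of this potential. It satisfies

$$
\mathbb E_kH_k=0,\qquad \|H_k\|\le C(1+a_k)e^{-a_k/2}. \tag{11}
$$

Let $\widetilde M_n$ be the $6\times6$ tangent matrix. Because $a\ge\hbar^2/(4L^2)$, the derivative of the projection to $(G,\Pi)$ is bounded by a power of $L$. Moreover $L_n\le L_0\|\widetilde M_n\|$, since a common infinitesimal rotation of $y$ and $\eta$ is a tangent solution of norm $L_n$. For $\Sigma_0$ in a compact set we obtain

$$
0\le\ln\|M_n\|\le C+C\ln\|\widetilde M_n\|,\qquad \ln\|\widetilde M_n\|\le C\sum_{k<n}w_k. \tag{12}
$$

Now fix $m$ and take $\ell$ large. If $L_k>\ell$, Eq. (8) gives $\phi_{k+j}=\phi_k+jT+O(m/\ell^2)$ for $j<m$. As $T/\pi$ is irrational, all but at most one of these angles stay a fixed distance from $0$ modulo $\pi$. Their weights $w_{k+j}$ thus sum to at most 2. Dividing time into such blocks and single steps in $B_\ell$, we find on every trajectory

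$$
\sum_{k<n}w_k\le V_n+\frac{2n}{m}+2. \tag{13}
$$

Since $m$ is arbitrary, Eqs. (10), (12) and (13) prove (II).

We turn to the energy diffusion.

**(III)** *Assume also (B), and let $D=K^2/(8\sqrt\pi)$. For every $K>0$ and $\hbar>0$, $L_n^3/(9Dn)$ converges in distribution to the gamma law of shape $2/3$, and*

$$
\langle E_n-E_0\rangle\sim\frac{\Gamma(1/3)}{2\,\Gamma(2/3)}\,(9Dn)^{2/3}\approx0.73\,(K^2n)^{2/3}. \tag{14}
$$

*Asymptotically, the centroid carries two thirds of this energy and the fluctuations one third.*

The proof rests on averaging over the inclination. Let $m_j$ be the continued fraction denominators of $T/\pi$. Condition (B) implies $m_{j+1}/m_j^2\to0$. Put $\ell_j=(m_j^2m_{j+1})^{1/4}$, and define $N(L)=m_{j+1}$ for $\ell_j\le L<\ell_{j+1}$. Then $N/L\to\infty$ and $N/L^2\to0$.

Consider a block of $N=N(L)$ kicks starting from length $L$. Let $g$ be continuous, with $|g(a)|\le Ce^{-a/4}$. We claim that as $L\to\infty$, uniformly in $\phi_0$ and in all the phases,

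$$
\max_{k\le N}|L_k-L|=o(L),\qquad
\sum_{k<N}g(a_k)=\frac NL\,[\bar g+o(1)],\qquad
\bar g=\frac1\pi\int_{-\infty}^{\infty}g(t^2)\,dt. \tag{15}
$$

The unperturbed angles $\psi_k=\phi_0+kT$, $k<N$, lie within $\pi/N$ of the $N$ distinct points of a regular grid modulo $\pi$. With $L^2\sin^2\psi_k$ in place of $a_k$, the second formula is therefore a Riemann sum of mesh $\pi L/N\to0$. In this form it holds for any continuous, exponentially decaying $g$.

Suppose now that $\sum_{j<k}w_j\le4N/L$. Equation (8) then gives $L_j=L+o(L)$ and $\phi_j=\psi_j+o(1/L)$ for $j\le k$. Hence

$$
\sqrt{a_j}=[1+o(1)]\,L|\sin\psi_j|+o(1),\qquad w_j\le2e^{-L^2\sin^2\psi_j/8}.
$$

The last bound sums to at most $[2\sqrt{8/\pi}+o(1)]N/L<4N/L$. By induction these estimates hold throughout the block. They also give $|g(a_j)-g(L^2\sin^2\psi_j)|\le o(1)\,e^{-L^2\sin^2\psi_j/16}$, which proves Eq. (15).

Divide time again into single steps, when $L\le\ell$, and blocks of length $N(L)$ otherwise. For $r\ge0$, $\epsilon>0$ and $\ell$ large enough, Eq. (15) yields

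$$
\Big|\sum_{k<n}L_k^rg(a_k)-\bar g\sum_{k<n}L_k^{r-1}\Big|
\le\epsilon\sum_{k<n}L_k^{r-1}+\epsilon L_n^{r+1}+C_\ell V_n. \tag{16}
$$

The term $\epsilon L_n^{r+1}$ covers the last, unfinished block, since $N=o(L^2)$.

For $g=ae^{-a}$ we have $\bar g=1/(2\sqrt\pi)$. Sum Eq. (9) with $s=3j$, $j\ge1$, and apply Eq. (16) with $r=3j-2$. The remainder in Eq. (9) is treated in the same way with $g=e^{-a/4}$, its extra factor $1/L$ being small outside $B_\ell$. Using Eq. (10), we get

$$
[1+O(\epsilon)]\,\langle L_n^{3j}\rangle=[3j(3j-1)D+O(\epsilon)]\sum_{k<n}\langle L_k^{3j-3}\rangle+O_\epsilon(\sqrt n).
$$

Induction on $j$ gives $\langle L_n^{3j}\rangle\sim(9Dn)^j\prod_{i=1}^j(i-\frac13)$. These are the moments of the stated gamma law, and they determine it. For all $s>0$, therefore,

$$
\langle L_n^s\rangle\sim\frac{\Gamma\big((s+2)/3\big)}{\Gamma(2/3)}\,(9Dn)^{s/3}. \tag{17}
$$

For $g=e^{-a}$, $\bar g$ is twice as large. By Eq. (16) with $r=0$, the first part of Eq. (5) is asymptotically twice the second, since errors of order $\sqrt n$ are negligible against $n^{2/3}$. Thus $\langle E_n-E_0\rangle\sim\frac32\langle L_n^2\rangle$, and (III) follows.

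We can now determine how much instability survives.

**(IV)** *Assume also (B). For every $K>0$ and $\hbar>0$ there are positive constants $C_1,C_2,\Lambda$ such that, for large $n$,*

$$
C_1n^{-2/3}\le\langle\lambda_n\rangle\le C_2n^{-2/3}, \tag{18}
$$

*and, for every bounded continuous $f$,*

$$
\lim_{n\to\infty}\big\langle f(n^{2/3}\lambda_n)\big\rangle=3\int_0^\infty f(\Lambda t)\,\mathrm{Ai}(t)\,dt. \tag{19}
$$

Counting effective kicks in Eq. (12) would give only $\langle\lambda_n\rangle=O(n^{-1/3})$. We shall show instead that $\ln\|M_n\|$ is asymptotically proportional to $V_n$. There are five steps.

*First, the packet always becomes short again.* Take $s=1/2$ in Eq. (9). By Eq. (15), for $\ell$ large enough, the sum of these drifts over a block starting outside $B_\ell$ is at most $-\delta\sum w_kL_k^{-3/2}$, with $\delta>0$. Fix such an $\ell$, write $B=B_\ell$, and let $\tau$ be the first time $k\ge1$ with $\Sigma_k\in B$.

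Form successive blocks from time 1, and stop at the first endpoint in $B$. Along these endpoints,

$$
L_k^{1/2}+\delta\sum_{j<k}w_jL_j^{-3/2}
$$

is a nonnegative supermartingale, so it is almost surely bounded. If it were never stopped, $L$ would be bounded at the endpoints. Each block would then add at least a fixed amount to the sum, a contradiction. Thus $\tau<\infty$ almost surely from every state, and

$$
\sup_{\Sigma_0\in B}\Big\langle\sum_{k<\tau}w_kL_k^{-3/2}\Big\rangle<\infty. \tag{20}
$$

*Second, an excursion contributes a bounded mean amount to $\ln\|M_n\|$.* We measure a tangent vector $(u,v)$ of the three-dimensional oscillator by a norm that moves with the packet,

$$
\mathcal N=(c+1)|u|^2-2b\,u\cdot v+(a+1)|v|^2 .
$$

This is the quadratic form of the adjugate of $\Sigma+I$, so the free rotation preserves it. It obeys $\mathcal N\ge|u|^2+|v|^2$. Minimizing over $v$ also gives $\mathcal N\ge L^2|u|^2/(a+1)$. A kick multiplies $\mathcal N$ by $1+X+Y$, where

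$$
\begin{aligned}
\mathcal N X&=-2\kappa b|u|^2+2\kappa a\,u\cdot v-2b\,u\cdot Hu+2(a+1)\,v\cdot Hu,\\
\mathcal N Y&=\kappa^2a|u|^2+2\kappa a\,u\cdot Hu+(a+1)|Hu|^2 .
\end{aligned}
$$

From Eq. (11) and $|b|\le\sqrt a\,L$ we find

$$
\mathbb E_kX_k=0,\qquad |X_k|\le Cw_k/L_k,\qquad |Y_k|\le Cw_k/L_k^2 .
$$

Now $\ln(\mathcal N_k/\mathcal N_0)\le\sum_{j<k}(X_j+Y_j)$. By Eq. (20), the sums $\sum_{j<\tau}X_j^2$ and $\sum_{j<\tau}|Y_j|$ have bounded means. Apply Doob's maximal inequality to the martingale $\sum X_j$ for each of six basis vectors, and use the first bound in Eq. (12). The result is

$$
\sup_{\Sigma_0\in B}\Big\langle\max_{k\le\tau}\ln\|M_k\|\Big\rangle<\infty. \tag{21}
$$

Summing over the excursions begun before time $n$, the Markov property gives

$$
\langle\ln\|M_n\|\rangle\le C\langle V_n\rangle. \tag{22}
$$

*Third, $\ln\|M_n\|/V_n$ converges to a constant.* Regard $s_k=\sin q_k\in(-1,1)$ as controls. The closure of the set reachable from any state is forward invariant, and $L$ attains a minimum on it. The minimizer must be the coherent state $\zeta=0$. Otherwise $b\ne0$ after at most one step with $s=0$, and a small kick would lower $L$.

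Thus every state can be steered into any neighborhood $U=\{|\zeta|<\epsilon\}$, and kept there with $s=0$. By continuity and compactness, the probability of being in $U$ after some fixed number of steps has a positive lower bound on $B$.

At $\zeta_0=0$ and $s_0=s_1=0$, the derivatives of $\zeta_2$ with respect to $s_0,s_1$ are nonzero real multiples of $ie^{4iT}$ and $ie^{2iT}$. They are linearly independent over the reals. For small $U$, the inverse function theorem shows that all two-step distributions from $U$ dominate one nonzero measure. Hence $B$ is a *small set*: the distributions after a fixed number of steps from all its points dominate one nonzero measure.

Since $B$ is reached almost surely, the chain is Harris recurrent. We use three standard properties of such chains [13]:

- The excursions from $B$, started from the normalized invariant area, are stationary and ergodic.
- A shift-invariant event has the same probability from every initial state.
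- For integrable $f,g\ge0$ with $\int g>0$, the ratio $\sum_{k<n}\langle f(\Sigma_k)\rangle/\sum_{k<n}\langle g(\Sigma_k)\rangle$ tends to $\int f/\int g$ for almost every $\Sigma_0$.

Let $\tau_j$ be the successive return times. The tangent matrices of the excursions are stationary and ergodic, and by Eq. (21) their logarithmic norms are integrable. The Furstenberg–Kesten theorem [14] gives $j^{-1}\ln\|M_{\tau_j}\|\to\gamma$ almost surely, with a constant $0\le\gamma<\infty$.

Within excursion $j$, $\ln\|M_n\|$ varies by $o(j)$ almost surely. This follows from Eq. (21), the Borel–Cantelli lemma, and the bound $\|A^{-1}\|\le\|A\|^3$ for $A\in SL(4,\mathbb R)$. Therefore

$$
\ln\|M_n\|/V_n\to\gamma\quad\text{almost surely}. \tag{23}
$$

This event is shift invariant, so Eq. (23) holds from every $\Sigma_0$.

*Fourth, $\gamma>0$.* We adapt the unitary operator method for nonstationary matrix products [15]. Condition on all the values $\sin q_k$. This fixes the whole path $\Sigma_k$, while the signs of $\cos q_k$ remain independent and equally likely. In the ordering $(q,G;p,\Pi)$, the Jacobian of a kick is

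$$
S=\begin{pmatrix}I&0\\ W&I\end{pmatrix},\qquad
W=Ke^{-a/2}\begin{pmatrix}-\sin q&-\frac\hbar2\cos q\\ -\frac12\cos q&\frac\hbar4\sin q\end{pmatrix}.
$$

Let $S_\pm$ correspond to the two signs. If $\cos q\ne0$, then $W_+-W_-$ is invertible. Iterating $S_+S_-^{-1}$ then drives every direction toward the plane $\mathcal P=\{\delta q=\delta G=0\}$. Consequently, if $S_+$ and $S_-$ send a probability measure on the unit sphere to the same image, that image is supported in $\mathcal P$.

Call a time $k$ *good* if $\Sigma_k\in B$ and the three numbers

$$
|\cos q_k|,\qquad|\cos q_{k+1}|,\qquad|\cos T+(2\Pi_k-\kappa_k)\sin T|
$$

are at least $\delta'$. This depends only on the conditioned data. For small $\delta'>0$, a visit to $B$ is good with probability at least $1/2$, given the past. Let $V_n'$ count the good times $k\le n-2$. The martingale law of large numbers, applied separately to even and odd times, gives $\liminf V_n'/V_n\ge1/2$ almost surely.

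At a good time, the four possible two-step Jacobians cannot send any probability measure on the sphere to one common image. If they did, the measure would be supported in $\mathcal P$ both before and after the free motion between the two kicks. But on $\mathcal P$ that motion gives

$$
\delta q_{k+1}=\sin T\,\delta p,\qquad
\delta G_{k+1}=4G_k\sin T\,[\cos T+(2\Pi_k-\kappa_k)\sin T]\,\delta\Pi,
$$

so no nonzero vector of $\mathcal P$ stays in $\mathcal P$.

Let $SL(4,\mathbb R)$ act unitarily on square-integrable functions on the unit sphere, with normalized measure $dv$, by

$$
(\mathcal U_Af)(v)=|A^{-1}v|^{-2}f\big(A^{-1}v/|A^{-1}v|\big).
$$

The average of the four operators at a good time has norm at most some $\rho\in(0,1)$, uniformly over the compact set of good parameters. Otherwise there would be unit vectors $f_i$ whose four images become equal in the limit. A weak limit of the measures $|f_i|^2dv$ would then contradict the preceding paragraph.

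At least $V_n'/2$ of the good pairs of steps are disjoint, and every other averaged factor has norm at most one. Also $(\mathcal U_A1,1)=\int|Av|^{-2}dv\ge\|A\|^{-2}$. Averaging first over the signs and then over the remaining data gives

$$
\big\langle\|M_n\|^{-2}\rho^{-V_n'/2}\big\rangle\le1 .
$$

If $\gamma$ were zero, the quantity in brackets would tend to infinity almost surely, contrary to Fatou's lemma.

*Fifth, we count the returns.* The area of $\{L\le t\}$ is proportional to $t^2-\hbar$, so the drift $\beta=O(L^{-3})$ is integrable. By Eq. (17), whose proof applies to any $\Sigma_0$,

$$
\sum_{k<n}\langle\beta(\Sigma_k)\rangle=\langle L_n\rangle-L_0\sim\frac{(9Dn)^{1/3}}{\Gamma(2/3)} .
$$

The ratio property above gives $\langle V_n\rangle\sim C_0n^{1/3}$, with $C_0>0$, for almost every $\Sigma_0$.

We now use the Darling–Kac theorem in Chen's form for Harris chains [16]. It states that if the mean occupation time of a small set is asymptotic to $C_0n^\alpha$, $0<\alpha<1$, for one initial state, then the same is true for all. Moreover, $V_n/(C_0n^\alpha)$ converges in distribution to the Mittag-Leffler law with moments $j!\,\Gamma(1+\alpha)^j/\Gamma(1+j\alpha)$. For $\alpha=1/3$ this law has density $3\,\mathrm{Ai}(t)$ on $t>0$ up to a change of scale, because

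$$
3\int_0^\infty t^j\mathrm{Ai}(t)\,dt=\frac{3^{-j/3}\,j!}{\Gamma(1+j/3)} .
$$

Equation (23) with $\gamma>0$ now gives Eq. (19). The lower bound in Eq. (18) follows by Fatou's lemma and the upper bound from Eq. (22). This completes the proof of (IV).

These results settle the question of a threshold for the average over the plane. At every $K>0$ and every sufficiently small $\hbar$, there are times at which $\langle\lambda_n\rangle>\langle\lambda_n^{cl}\rangle$. At every $K>0$ and every $\hbar>0$, the opposite inequality holds for all large $n$. The long-time threshold is therefore $K_c=0$. The same is true of the sum of the two leading exponents used in Ref. [4], which lies between $\lambda_n$ and $2\lambda_n$ up to $O(1/n)$. A cosine kick only shifts the uniform phases, so (I)–(IV) hold for both parities.

It remains to discuss the range of validity. The limit $R\to\infty$ was taken before $n\to\infty$, but the suppression also holds when $R$ and $n$ grow together. To see this, spread $\Sigma_0$ uniformly over any compact set of positive area. Then *the ensemble average of $\lambda_n$ tends to zero as $n\to\infty$, uniformly for $R\ge n$.* Only (A) is needed.

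For the proof, fix $\ell,\epsilon,m$. Let $\mathcal D$ be the set of states with $L\le\ell$ for which $V_m\ge\epsilon m$. Among any $m$ consecutive times, fewer than $\epsilon m$ are visits to $B_\ell$ from outside $\mathcal D$, as one sees by starting at the first such visit. Hence

$$
V_n\le\epsilon(n+m)+\sum_{k<n}\mathbf 1_{\mathcal D}(x_k).
$$

Up to time $n\le R$, the centroid stays within radius $(1+K)R$. By conservation of four-dimensional volume, the probability that $x_k\in\mathcal D$ is at most $C/R^2$ times the volume of $\mathcal D$ within that radius. The set $\mathcal D$ is a closed condition on the phases. Equidistribution and Eq. (10) thus bound the upper limit of this probability, as $R\to\infty$, by $C_\ell/(\epsilon\sqrt m)$. Taking $m$ large and then $\epsilon$ small shows that the mean of $V_n/n$ tends to zero. Equations (12) and (13) finish the argument.

We make no claim about $n\to\infty$ for a fixed disk or a single trajectory. Our results therefore do not contradict the computations of Refs. [3,4], and they do not cover the rotator. The factor 3 in Eq. (6) refers to distances in the coordinates $(q,p,G,\Pi)$, whereas (II) and (IV) are unaffected by any constant rescaling of them. All the statements concern the squeezed state equations, which need not follow the Schrödinger evolution at long times [5,6].

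To summarize, on average over the phase plane and for almost every period, quantum fluctuations in the squeezed state KHO can enhance chaos only for a finite time. At all kick strengths they eventually replace exponential instability by a stretched exponential, with $\ln\|M_n\|$ of order $n^{1/3}$. They slow the energy growth from $n$ to $n^{2/3}$ without stopping it.
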